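\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
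\newcommand{\bg}{\mathbf g}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Local topological algebraicity of analytic maps]{Local topological algebraicity of analytic maps without blowing-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic set germs and analytic function germs are algebraic up to homeomorphism, by theorems of Mostowski and of Bilski, Parusi\'nski and Rond. We prove such a theorem for maps with a target of any dimension. Every complex analytic map germ without blowing-up in the sense of Thom, between possibly singular spaces, is topologically equivalent to the germ of an algebraic morphism defined over a number field. As an application, every real or complex analytic germ $(\K^n,0)\to(\K^p,0)$, $n\ge p$, of finite singularity type is topologically equivalent to a polynomial map.
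\end{abstract}

\maketitle

\section{Introduction and statement of results}

An analytic singularity need not be diffeomorphic to an algebraic one \cite{Wh}. Up to homeomorphism the situation is better. Over $\K=\R$ or $\C$, Mostowski \cite{Mo} proved that analytic set germs are topologically algebraic, and Bilski, Parusi\'nski and Rond \cite{BPR} proved that analytic function germs are topologically polynomial. Rond \cite{Ro} showed that the coefficients can be taken to be algebraic numbers. See \cite{BKPR}, \cite{AP} for other refinements and \cite{PR} for a survey.

Much less is known when the target has dimension at least two. By Varchenko \cite{Va}, the map germs outside a set of infinite codimension are topologically determined by a finite jet, and so are topologically polynomial. As for functions, the problem is to treat the remaining germs. Here a new phenomenon appears: Thom \cite{Th1} and Nakai \cite{Na} found algebraic families of maps in which the topological type varies continuously. Thom attributed this to blowing-up, and introduced in \cite{Th2} the maps \emph{without blowing-up}, now called Thom maps. They form the setting of his second isotopy lemma and of Sabbah's theory of vanishing cycles over a general base \cite{Sa}. The purpose of this paper is to prove topological algebraicity for all complex analytic Thom map germs.

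Germs are complex analytic unless otherwise stated. They are \emph{defined over $\K$} if they are given by convergent series with coefficients in $\K$. A \emph{stratification} of a germ is a finite partition into germs of manifolds of pure dimension, each a difference of two analytic germs. A \emph{Thom stratification} of $f:(X,0)\to(Y,0)$ is a pair of Whitney stratifications of $X$ and $Y$ such that
\begin{enumerate}
\item $f$ maps every stratum submersively into a stratum;
\item if points $w_i$ of a stratum $S'$ tend to a point $w$ of a stratum $S$, and $\ker d_{w_i}(f|_{S'})\to L$, then $L\supset\ker d_w(f|_S)$.
\end{enumerate}
We say that $f$ is a \emph{Thom map over $\K$} if $f$ and the strata of one of its Thom stratifications are defined over $\K$. All functions and all finite morphisms are Thom maps, see Section \ref{examples}. We denote by $\kk$ the field of algebraic numbers contained in $\K$.

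\begin{thm}\label{main}
Let $f:(X,0)\to(Y,0)$ be a Thom map over $\K$. Then there are a morphism $f_1:X_1\to Y_1$ of affine algebraic sets defined over $\kk$, a $\kk$-point $o_1\in X_1$, and homeomorphism germs
$$\varphi:(X,0)\to(X_1,o_1),\qquad \psi:(Y,0)\to(Y_1,f_1(o_1))$$
such that $f_1\circ\varphi=\psi\circ f$. If $X$, resp.\ $Y$, is smooth, then so is the germ of $X_1$, resp.\ $Y_1$. If $\K=\R$, then the restrictions of $f$ and $f_1$ to the real points are topologically equivalent as well.
\end{thm}

In particular, analytic Thom map germs have only countably many topological types. Without Thom's condition Theorem \ref{main} is false, see Example \ref{moduli}. For smooth spaces we obtain polynomial maps.

\begin{thm}\label{poly}
Let $f:(\K^n,0)\to(\K^p,0)$ be an analytic germ whose complexification $f_\C$ is a Thom map over $\K$. Suppose that $f$ has generic rank $p$, or that $f_\C$ is finite and generically one-to-one. Then there are homeomorphism germs $\varphi$ of $(\K^n,0)$ and $\psi$ of $(\K^p,0)$ such that $\psi\circ f\circ\varphi^{-1}$ is a polynomial map with coefficients in $\kk$.
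\end{thm}

Here $f_\C=f$ if $\K=\C$. For $p=1$ the proof gives $\psi=\mathrm{id}$, and we recover the theorem on function germs of \cite{BPR} and \cite{Ro}. Recall that $f$ is \emph{of finite singularity type}, or $\mathcal K$-finite, if $f_\C$ is finite on the set where its rank is less than $p$. For $n\ge p$ these are the germs that define an isolated complete intersection singularity.

\begin{cor}\label{fst}
Every analytic germ $(\K^n,0)\to(\K^p,0)$ of finite singularity type is topologically equivalent to a Nash germ. It is topologically equivalent to a polynomial germ if $n\ge p$, or if its complexification is generically one-to-one.
\end{cor}

A Nash germ is one whose components are algebraic power series. The passage from Nash maps to polynomial maps needs no homeomorphism.

\begin{thm}\label{nash}
Let $f:(\K^n,0)\to(\K^p,0)$ be a Nash germ of generic rank $p$. Then $f\circ\theta$ is a polynomial map for some Nash diffeomorphism germ $\theta$ of $(\K^n,0)$.
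\end{thm}

For $p=1$ this was shown up to multiplication by a unit in \cite{BPR}, following Bochnak and Kucharz \cite{BK}.

We keep the general strategy of \cite{Mo} and \cite{BPR}, which is to place the given germ in an algebraic family and to prove that the family is topologically trivial. Their proof of triviality uses a tower of discriminants. For a map, these discriminants may vanish identically on the special fibre. For $p=1$ one divides them by a power of the coordinate of the target, but for $p\ge2$ no such division is possible. Nor can Thom's condition be imposed directly on the family, since it involves derivatives, which approximation theorems do not preserve. Our main step, Theorem \ref{section}, is that nevertheless \emph{every analytic Thom map is a transverse section of an algebraic Thom map}. Theorem \ref{main} follows by moving the section.

In Section \ref{models} we construct the algebraic families, and in Section \ref{criteria} we express the conditions of Whitney and Thom as bounds on dimensions. These bounds are transferred to the families in Sections \ref{whitney} and \ref{thom}. Theorems \ref{poly} and \ref{nash} are proved in Section \ref{polynomials}.

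\begin{rem}
The dimension arguments require complex points. We do not treat real germs that satisfy Thom's condition only on their real points. We also do not know whether the additional hypotheses on $f$ in Theorem \ref{poly} can be removed.
\end{rem}

\section{Nested smoothing and algebraic models}\label{models}

Let $y=(y_1,\dots,y_p)$, $x=(x_1,\dots,x_n)$, $x^j=(x_1,\dots,x_j)$, and let $R_j=\K\{y,x^j\}$ for $0\le j\le n$.

\subsection{Models}
A \emph{model} is a chain of finitely generated $\kk$-algebras $A_0\to\dots\to A_n$, with $A_0$ smooth over $\kk[y]$ and $A_j$ smooth over $A_{j-1}[x_j]$, together with compatible morphisms of $\kk[y,x^j]$-algebras $A_j\to R_j$. The simplest model is $A_j=\kk[y,x^j]$. An \emph{enlargement} of a model is a model $(A'_j)$ with morphisms $A_j\to A'_j$ compatible with all these data.

Let $\bN$ and $\bM$ be the manifolds of complex points of $\Spec A_0$ and $\Spec A_n$. We have a submersion $\pi:\bM\to\bN$ and analytic germs
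$$\tau:(\C^p,0)\to\bN,\qquad \sigma:(\C^{p+n},0)\to\bM,\qquad \pi(\sigma(y,x))=\tau(y),$$
which are sections of $y:\bN\to\C^p$ and $(y,x):\bM\to\C^{p+n}$. We put $o=\sigma(0)$.

The next lemma is a form of the nested smoothing theorem of \cite[Theorem 11.4]{Sp} and \cite{Te2}, on which \cite{BPR} is also based.

\begin{lem}\label{smoothing}
Consider a model and, for each $j$, a finitely generated $A_j$-algebra $C_j$ with an $A_j$-morphism $C_j\to R_j$. Then there is an enlargement such that each of these $A_j$-morphisms factors through $A'_j$.
\end{lem}

\begin{proof}
By Popescu's theorem \cite{Po}, \cite{Sp}, if $R\to R'$ is a regular morphism of noetherian rings, then every $R$-morphism from a finitely generated $R$-algebra to $R'$ factors through a smooth $R$-algebra. By excellence, the morphisms $\kk[y]\to R_0$ and $R_{j-1}[x_j]\to R_j$ are regular.

For $j=n,\dots,1$ in turn, factor $C_j\otimes_{A_{j-1}}R_{j-1}\to R_j$ through a smooth $R_{j-1}[x_j]$-algebra $D$. This algebra, its smoothness and the morphism $C_j\to D$ involve only finitely many elements of $R_{j-1}$ and relations between them \cite[\S8 and 17.7.8]{EGA}. We add these to $C_{j-1}$. Then $D=D_j\otimes_{C_{j-1}}R_{j-1}$, where $D_j$ is smooth over $C_{j-1}[x_j]$, and $C_j\to D$ comes from an $A_{j-1}[x_j]$-morphism $C_j\to D_j$. Finally, factor $C_0\to R_0$ through a smooth $\kk[y]$-algebra $A'_0$, and define $A'_j=D_j\otimes_{C_{j-1}}A'_{j-1}$ for $j=1,\dots,n$.
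\end{proof}

We shall enlarge the model finitely many times, always replacing the functions and sets already constructed by their inverse images. A statement holds \emph{eventually} if it becomes true after some enlargement and remains true after any further one. In a statement that holds ``near $o$'', the neighborhood may depend on the model.

\subsection{Lifts}
Let $P$ be a product of projective spaces, possibly a point. Let $\bE\subset\bM\times P$ be a constructible set defined over $\kk$. Its \emph{trace} is the germ along $\{0\}\times P$ of $(\sigma\times\mathrm{id})^{-1}(\bE)$, and we call $\bE$ a \emph{lift} of its trace. A lift of an element of $R_j$ is a preimage in $A_j$. Lifts are denoted by bold letters.

By Lemma \ref{smoothing} every element of $R_j$ eventually has a lift. An analytic germ along $\{0\}\times P$ defined over $\K$ is the zero set of finitely many multihomogeneous polynomials with coefficients in $R_n$, by Chow's theorem with parameters. Hence it eventually has a Zariski closed lift, and a difference of two such germs has a locally closed lift.

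\begin{lem}\label{empty}
If the trace of $\bE$ is empty, then eventually $\bE$ is empty.
\end{lem}

\begin{proof}
By Chevalley's theorem we may replace $\bE$ by its projection to $\bM$. We may then assume that $\bE=\{\bg_1=\dots=\bg_l=0,\ \mathbf h\ne0\}$. By R\"uckert's Nullstellensatz the images of these functions in $R_n$ satisfy a relation $h^d=\sum c_ig_i$. By Lemma \ref{smoothing} this relation eventually holds in $A_n$.
\end{proof}

Thus an inclusion between germs eventually holds between their lifts, and two lifts of one germ eventually coincide. The same applies to subsets of $\C^p$ and their lifts to $\bN$. Note that if $\bT$ is a lift of $T\subset\C^p$, then $\pi^{-1}(\bT)$ is a lift of $T\times\C^n$.

\subsection{Local coordinates}\label{coordinates}
Choose $\hat u\in A_0^{r_0}$ such that $(y,\hat u)$ are local coordinates on $\bN$ at $\tau(0)$. For $j=1,\dots,n$, complete $x_j$ and the coordinates already chosen by elements of $A_j$, so as to get local coordinates on $\Spec A_j$ at the image of $o$. Let $\hat v=(\hat v_1,\dots,\hat v_r)$ be the list of all these elements. Put
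$$a=\hat u\circ\tau,\quad b=\hat v\circ\sigma,\quad u=\hat u-a(y),\quad v=\hat v-b(y,x),\quad e=r_0+r.$$
Then $(y,u,x,v)$ are analytic coordinates centred at $o$, the map $\pi$ is the projection to $(y,u)$, and the image of $\sigma$ is given by the $e$ equations $u=v=0$. In these coordinates,
\begin{equation}\label{nested}
\text{the elements of $A_j$ do not depend on $x_{j+1},\dots,x_n$.}
\end{equation}

\section{Conormal criteria for the conditions of Whitney and Thom}\label{criteria}

In this section $X$ is a stratified closed analytic subset of an open set $U\subset\C^N$. We write $E_w$ for the fibre over $w$ of a set $E$ lying over $U$, and we put $\dim\emptyset=-\infty$.

\subsection{Whitney's conditions}
For a stratum $S'$ and holomorphic functions $g=(g_1,\dots,g_l)$, let $B(S',g)$ be the closure in $U\times\PP^{l-1}\times\PP^{N-1}$ of
$$\{(w,[g(w)],[\xi]) : w\in S',\ g(w)\ne0,\ \xi\ne0,\ \xi|_{T_wS'}=0\}.$$
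It is analytic, and it is either empty or of pure dimension $N-1$.

\begin{thm}[Teissier {\cite[Ch.~V, Th\'eor\`eme 1.2]{Te1}}, see also \cite{GT}]\label{teissier}
For each stratum $S$ let $g_S$ generate the ideal of $S$ at the points of $S$. The stratification is a Whitney stratification if and only if
$$\dim B(S',g_S)_w\le\codim S-2\qquad\text{for all } S\ne S' \text{ and } w\in S.$$
\end{thm}

The theorem is usually stated for one pair with $S\subset\overline{S'}$. Near a point of $S\cap\overline{S'}$, each of the two conditions implies this inclusion. For the first this is the frontier property of Whitney stratifications. For the second it holds because the part of $B(S',g_S)$ over $S$ is a divisor, of dimension $N-2$.

\subsection{Thom's condition}
Write $\C^N=\C^q\times\C^m$, with coordinates $z$ on $\C^m$. Suppose that the stratification of $X$ is Whitney, and that the projection to $\C^q$ maps each stratum submersively into a stratum of a stratified set $Y$. Let $c(S)$ be the codimension in $\C^m$ of the fibres of $S$. Define
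$$\Lambda_S=\{(w,\zeta)\in S\times(\C^m)^*:\ \zeta \text{ vanishes on } T_wS\cap(\{0\}\times\C^m)\}$$
and $\Lambda=\bigcup_S\Lambda_S$. Let $C(S)\subset U\times\PP^{m-1}$ be the closure of the projectivization of $\Lambda_S$. Thom's condition (2) says exactly that $\Lambda$ is closed. Even without it,
\begin{equation}\label{closed}
\text{$\Lambda$ is closed over each stratum $T$ of $Y$.}
\end{equation}
Indeed, let $S$ and $S'$ lie over $T$. A limit $L$ at $w\in S$ of tangent spaces to $S'$ contains $T_wS$, so it projects onto the tangent space to $T$. Hence the tangent spaces to the fibres of $S'$ tend to $L\cap(\{0\}\times\C^m)$, which contains the tangent space to the fibre of $S$.

The following is the principle of Lagrangian specialization, cf.\ \cite{HMS}.

\begin{lem}\label{arc}
Let $(w,\zeta_0)\in\overline{\Lambda_{S'}}$, where $S'$ lies over $T$. There is a holomorphic arc $\gamma$ in $\C^q$, with $w=(\gamma(0),z_0)$ and $\gamma(t)\in T$ for $t\ne0$, such that $(0,z_0,\zeta_0)$ belongs to
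$$\Gamma=\overline{\{(t,z,\zeta):\ t\ne0,\ (\gamma(t),z,\zeta)\in\Lambda_{S'}\}}.$$
The set $\Gamma$ is analytic of pure dimension $m+1$. Each irreducible component of $\Gamma_0=\Gamma\cap\{t=0\}$ is the conormal space of an analytic set, and $\alpha=\sum\zeta_i\,dz_i$ vanishes on every complex manifold contained in $\Gamma_0$.
\end{lem}

\begin{proof}
Take an arc through $(w,\zeta_0)$ that lies in $\Lambda_{S'}$ for $t\neq 0$, and let $\gamma$ be its projection. The set $\Gamma$ is the closure of a one-parameter family of conormal bundles. So it has pure dimension $m+1$, and $\alpha\wedge dt=0$ on it. At a general point of $\{t=0\}$ in the normalization of $\Gamma$ we have $t=s^d$ for a local coordinate $s$. There $\alpha$ is a multiple of $ds$, so it vanishes on $\{s=0\}$. Thus the components of $\Gamma_0$ are conic and Lagrangian, that is, conormal spaces. The last assertion is a standard property of such sets \cite[\S8.3]{KS}.
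\end{proof}

\begin{lem}\label{thomcriterion}
Thom's condition holds if and only if
$$\dim C(S')_w\le c(S)-1\qquad\text{for all strata } S, S' \text{ and all } w\in S.$$
\end{lem}

\begin{proof}
Necessity is clear. Conversely, let $(w,\zeta_0)\in\overline{\Lambda_{S'}}$ with $\zeta_0\ne0$, and apply Lemma \ref{arc}. A component of $\Gamma_0$ through this point is the conormal space of an irreducible analytic subset $V$ of the fibre of $X$ over $\gamma(0)$. Let $c\ge1$ be the codimension of $V$ in $\C^m$. A dense open smooth subset $V^\circ$ of $V$ lies in one stratum $S$, and the fibres of $C(S')$ over $V^\circ$ contain projective spaces of dimension $c-1$. Hence $c\le c(S)$, so $V^\circ$ is open in a fibre of $S$. Therefore $(w,\zeta_0)$ is a limit of points of $\Lambda_S$ lying over $\gamma(0)$. By \eqref{closed} it belongs to $\Lambda$.
\end{proof}

\section{Lifting of Whitney stratifications}\label{whitney}

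All germs in this section and the next are defined over $\K$. The first lemma combines resolution of singularities with Popescu's theorem, as is done for functions in \cite{FS}.

\begin{lem}\label{resolution}
Let $S=Z\setminus Z'$ be a germ of manifold of pure codimension $c$ in $\C^{p+n}$, where $Z=\overline S$ and $Z'$ are analytic. Let $g$ generate the ideal of $Z$ in $R_n$. Then eventually the following holds near $o$.
\begin{enumerate}
\item[(i)] $\bS$ is a manifold of codimension $c$, and $\bg$ generates its ideal at each of its points.
\item[(ii)] If $\xi\ne0$ is a limit at $o$ of covectors conormal to $\bS$, then $\sigma^*\xi\ne0$. In particular $\sigma$ is transverse to $\bS$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Hi1} there is a regular closed subscheme $\tilde Z\subset\PP^l_{R_n}$, of pure codimension $c+l$, that maps to $\Spec R_n/(g)$, isomorphically over the complement of $Z'$. On each member of a finite affine cover of $\PP^l_{R_n}$, its ideal is generated by $c+l$ elements. These properties involve finitely many elements of $R_n$ and relations between them \cite[\S8]{EGA}. By Lemma \ref{smoothing}, $\tilde Z$ eventually comes by base change from a closed subscheme $\tilde{\mathbf Z}\subset\PP^l_{A_n}$ with the same properties. That is, $\tilde{\mathbf Z}$ is locally defined by $c+l$ equations, and its projection $\beta$ maps it to the scheme $\{\bg=0\}$, isomorphically over the open subset $\bS$.

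At a point of $\beta^{-1}(o)$, the restrictions of these equations to $\{u=v=0\}$ define the smooth space $\tilde Z$, so they have independent differentials. Hence, near the compact set $\beta^{-1}(o)$, the space $\tilde{\mathbf Z}$ is smooth of codimension $c+l$ and $(u,v)\circ\beta$ is a submersion. As $\beta$ is proper, this gives (i).

If $\xi$ is a limit at $o$ of conormal covectors, then by properness $\beta^*\xi=0$ at some point of $\beta^{-1}(o)$. If also $\sigma^*\xi=0$, then $\xi$ is a linear combination of the $du_i$ and $dv_i$, and so $\xi=0$. This gives (ii).
\end{proof}

The next lemma transfers dimension bounds to the model. Its proof uses two models. The derivatives are computed in the first one, where they are algebraic, and the resulting relations are imposed in the second.

\begin{lem}\label{transfer}
Let $S$ and $S'$ be germs of manifolds as in Lemma \ref{resolution}, let $g\in R_n^l$, and let $d$ be an integer.
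\begin{enumerate}
\item[(i)] If $\dim B(S',g)_w\le d$ for all $w\in S$, then eventually $\dim B(\bS',\bg)_\bw\le d$ for all $\bw\in\bS$ near $o$.
\item[(ii)] Let $S'$ project submersively into a stratum $T\subset\C^p$. Suppose that eventually $\pi:\bS'\to\bT$ is a submersion near $o$, and that no point of $C(\bS')_o$ is a linear combination of the $dv_i$. If $\dim C(S')_w\le d$ for all $w\in S$, then eventually $\dim C(\bS')_\bw\le d$ for all $\bw\in\bS$ near $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a model in which $S$ and $g$ have lifts and Lemma \ref{resolution} holds for $S'$. After inverting an element of $A_n$ that does not vanish at $o$, we may trivialize the cotangent bundle of $\bM$ over $\kk$. Then $B(\bS',\bg)$ coincides over a neighborhood of $o$ with an algebraic set $\bB\subset\bM\times P$ defined over $\kk$. Here $P$ is a product of two projective spaces.

Let $E$ be the closure of the part of the trace of $\bB$ that lies over $S'\setminus\{g=0\}$. By Lemma \ref{resolution}(ii) and the compactness of $P$, for $w$ near $0$ we have $\sigma^*\xi\ne0$ at all points of $E_w$. So $\xi\mapsto\sigma^*\xi$ maps $E$ into $B(S',g)$. On the projective set $E_w$ this map is a linear projection without base points in the variable $\xi$, so it has finite fibres. Hence $\dim E_w\le d$ for $w\in S$.

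Now consider enlargements $\rho:\bM'\to\bM$, with section $\sigma'$ and base point $o'$, in which $E$ has a closed lift $\bE\subset\bM'\times P$. By Lemma \ref{empty}, eventually
\begin{enumerate}
\item[(a)] $\bB_{\rho(\bw)}\subset\bE_\bw$ for all $\bw\in\rho^{-1}(\bS'\setminus\{\bg=0\})$;
\item[(b)] $\dim\bE_\bw\le d$ for all $\bw\in\rho^{-1}(\bS)$.
\end{enumerate}
Indeed, the sets where these conditions fail are constructible, defined over $\kk$, and have empty trace.

Since $\rho\circ\sigma'=\sigma$, we have $\rho^*\xi\ne0$ at $o'$ for all points of $\bB_o$, and $\bB_o$ contains $\bE_{o'}=E_0$. By compactness it follows that, near $o'$, the map $\rho$ is transverse to $\bS'$, and $\xi\mapsto\rho^*\xi$ defines a holomorphic map on $\bE$. This map is proper, so its image is closed. By transversality, the covectors conormal to $\rho^{-1}(\bS')$ are the pull-backs of those conormal to $\bS'$. So by (a) the image of $\bE$ contains $B(\rho^{-1}(\bS'),\bg\circ\rho)$, and (b) gives the bound.

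(ii) We repeat the proof with the relative cotangent bundle of $\pi$, and without the factor $[g]$. The hypothesis on $C(\bS')_o$ replaces Lemma \ref{resolution}(ii). It says that these covectors have non-zero restriction to the $x$-directions. Hence $E_w$ maps with finite fibres into $C(S')_w$. It also shows that, near $o'$, the map induced by $\rho$ from a fibre of $\bM'\to\bN'$ to a fibre of $\bM\to\bN$ is transverse to the corresponding fibre of $\bS'$. So the relative conormal covectors of $\rho^{-1}(\bS')$ are again pull-backs, and we conclude as before.
\end{proof}

\begin{prop}\label{liftwhitney}
Given a Whitney stratification of $X\subset\C^{p+n}$, the lifts of its strata eventually form a Whitney stratification of $\bX$ near $o$. The same holds for a Whitney stratification of $Y\subset\C^p$ and its lift to $\bN$.
\end{prop}

\begin{proof}
The lifts partition $\bX$ by Lemma \ref{empty}. By Lemma \ref{resolution} they are manifolds of the same codimensions, whose ideals are generated by the lifts of the generators $g_S$. By Theorem \ref{teissier} and Lemma \ref{transfer}(i) they satisfy the bounds of Theorem \ref{teissier}, and hence Whitney's conditions. For $Y$ the same proofs apply to $A_0\to R_0$.
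\end{proof}

\section{Topological equivalence between analytic and algebraic Thom maps}\label{thom}

In this section we prove Theorem \ref{main}. Fix a Thom stratification of $f$. We embed $Y$ in $\C^p$ and replace $X$ by the graph of $f$. Then $X\subset\C^p\times\C^n$, and $f$ is the projection $(y,x)\mapsto y$.

We may assume that the origins of $X$ and $Y$ are strata. To arrange this, split off $\{0\}$ from its stratum $T_0\subset Y$, split each stratum over $T_0$ into its part over $0$ and the rest, and then split off the origin of $X$. The conditions of Whitney and Thom persist, because the new strata over $0$ are transverse sections of the old strata over $T_0$.

\subsection{Choice of coordinates}
For $0\le j\le n$ let $Q_j\subset X$ be the union, over all strata $S\to T$, of the sets where
$$(y,x^j):S\to T\times\C^j$$
is not a submersion. These sets play the role of relative polar varieties, cf.\ \cite{Te1}, \cite{HMS}. A point $w$ is in $Q_j$ if and only if $\Lambda_w$ contains a non-zero linear combination of $dx_1,\dots,dx_j$. By Thom's condition $\Lambda$ is closed, hence analytic, so $Q_j$ is analytic. We put $Q_{n+1}=X$. Then
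$$\emptyset=Q_0\subset Q_1\subset\dots\subset Q_{n+1}.$$

\begin{lem}\label{finite}
After a linear change of the coordinates $x$, for all $0\le j<i\le n$ there is a monic polynomial $D_{ji}\in R_j[x_i]$ that vanishes on $Q_{j+1}$.
\end{lem}

\begin{proof}
By the Weierstrass preparation theorem it suffices to arrange that
\begin{equation}\label{isolated}
Q_{j+1}\cap\{y=0,\ x^j=0\}\subset\{0\}.
\end{equation}
Suppose that $x^j$ has been chosen, with $Q_j\cap\{y=0,\ x^j=0\}\subset\{0\}$. For each stratum $S\neq\{0\}$ over $y=0$, the set $S\cap\{x^j=0\}$ is then a manifold in $\C^{n-j}\setminus\{0\}$. Its projectivized conormal bundle has dimension at most $n-j-1$. So the limits at $0$ of its tangent hyperplanes form a proper algebraic subset of $\PP^{n-j-1}$. Choose for $x_{j+1}$ a rational linear form on $\C^{n-j}$ outside these finitely many subsets. Then \eqref{isolated} holds, and the induction continues.
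\end{proof}

From now on we use these coordinates to define models.

\subsection{Critical sets in the model}
By Lemma \ref{empty} and Proposition \ref{liftwhitney}, eventually $\bX$ and $\bY$ are Whitney stratified near the base points, and $\pi(\bS)\subset\bT$ whenever $f(S)\subset T$. Let $\bC_j\subset\bX$ be the union over all strata of the sets where
$$F_j=(\pi,v,x^j):\bS\to\bT\times\C^r\times\C^j$$
is not a submersion. Put $\bC_{n+1}=\bX$. Let $\bQ_j$ be closed lifts of the $Q_j$, with $\bQ_0=\emptyset$ and $\bQ_{n+1}=\bX$.

\begin{lem}\label{critical}
Eventually $\bC_j\subset\bQ_j$ near $o$, for all $j$. In particular $\pi$ maps strata submersively into strata.
\end{lem}

\begin{proof}
We use descending induction on $j$, so we may assume that $\bC_j\subset\bC_{j+1}\subset\bQ_{j+1}$. Fix $S\to T$ and put $\mu=\dim T+j$. The source of $F_j$ has dimension $\dim S+e$, and its target has dimension $\mu+e$. If $\dim S<\mu$, then $S\subset Q_j$, and eventually $\bS\subset\bQ_j$. So let $\dim S\ge\mu$.

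Stratify $S\cap(Q_{j+1}\setminus Q_j)$ by manifolds $A$ on which, for each $i>j$, the root $x_i$ of $D_{ji}$ has a constant multiplicity $\nu_i$. Enlarge the model so that the $D_{ji}$ lift to monic polynomials $\bD_{ji}\in A_j[x_i]$, and Lemma \ref{resolution} holds for each $A$. By Lemma \ref{empty} we may assume that the lifts $\bA$ partition $\bS\cap(\bQ_{j+1}\setminus\bQ_j)$, that each $\bA$ lies in a closed lift of $\overline A$, and that
$$\partial_{x_i}^{\nu_i-1}\bD_{ji}=0,\qquad\partial_{x_i}^{\nu_i}\bD_{ji}\ne0\qquad\text{on }\bA.$$
By \eqref{nested} and the implicit function theorem, $x_{j+1},\dots,x_n$ are locally on $\bA$ functions of $(y,u,v,x^j)$. Thus $F_j|_\bA$ is an immersion.

Suppose that the germ at $o$ of $\bW=(\bC_j\cap\bS)\setminus\bQ_j$ is not empty. Locally on $\bS\setminus\bQ_j$, it is the zero set of the maximal minors of a matrix of size $(\mu+e)\times(\dim S+e)$. Therefore
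$$\dim\bW\ge\mu+e-1.$$
The set $\bW$ is covered by the $\bA$. It does not meet those of dimension $\mu+e$, since on them $F_j$ is a local isomorphism. So for some $A$ we have $\dim(\bW\cap\bA)=\dim\bA=\mu+e-1$. As $\bW\cap\bA$ is closed in $\bA$, it contains $\bV\cap\bA$ for an irreducible component $\bV$ of the germ of $\overline{\bA}$ at $o$.

The image of $\sigma$ is defined by $e$ equations, so $\dim\sigma^{-1}(\bV)\ge\mu-1=\dim A$. Since $\sigma^{-1}(\bV)\subset\overline A$, the germ $\sigma^{-1}(\bV)$ meets $A$. We obtain points $w\in S\setminus Q_j$, in any neighborhood of $0$, with $\sigma(w)\in\bC_j$. But at $\sigma(w)$ the map $(u,v)$ has rank $e$ on $\bS$, by Lemma \ref{resolution}(ii). On its zero fibre $\sigma(S)$ the map $F_j$ has rank $\mu$, because $w\notin Q_j$. So $F_j$ has rank $\mu+e$ at $\sigma(w)$, a contradiction.
\end{proof}

\subsection{Thom's condition in the model}

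\begin{lem}\label{nonchar}
Eventually, for every stratum $S'$, no point of $C(\bS')_o$ is a linear combination of the $dv_i$.
\end{lem}

\begin{proof}
Take a model in which Proposition \ref{liftwhitney} and Lemma \ref{critical} hold, and in which each $\bD_{ji}$ vanishes on $\bQ_{j+1}$. We apply Section \ref{criteria} to $\pi$ near $o$, with $z=(x,v)$, $m=n+r$, and dual coordinates $\zeta=(\xi,\eta)$. Suppose that $C(\bS')_o$ has a point with $\xi=0$, and let $\gamma$ and $\Gamma$ be given for it by Lemma \ref{arc}. Put
$$\Gamma^j=\Gamma\cap\{\zeta\ne0,\ \xi_{j+1}=\dots=\xi_n=0\},\qquad\Gamma^{n+1}=\Gamma^n.$$
We show by descending induction on $j$ that
\begin{equation}\label{claim}
(\gamma(t),x,v)\in\bQ_j\quad\text{for all }(t,x,v,\zeta)\in\Gamma^j.
\end{equation}
For $j=0$ this is a contradiction, since $\Gamma^0\ne\emptyset$ and $\bQ_0=\emptyset$.

The case $j=n+1$ is clear. Let $j\le n$. A point of $\Gamma^j$ with $t\ne0$ is conormal to a fibre of a stratum, by \eqref{closed}. So its base point lies in $\bC_j\subset\bQ_j$. Since $\bQ_j$ is closed, it remains to show that no irreducible component $E$ of $\Gamma^j$ is contained in $\{t=0\}$.

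Suppose that $E$ is such a component. The set $\Gamma^j$ is cut out by $n-j$ equations in a set of pure dimension $n+r+1$, so $\dim E\ge j+r+1$. By \eqref{claim} for $j+1$, the monic polynomials $\bD_{ji}$, $i>j$, vanish on $E$. Hence, by \eqref{nested}, the map
$$E\to T^*\C^{j+r},\qquad(0,x,v,\xi,\eta)\mapsto(x^j,v,\xi_1,\dots,\xi_j,\eta)$$
has finite fibres, and it is an immersion at a general point. It pulls the Liouville form back to $\alpha|_E$, which is zero by Lemma \ref{arc}. An isotropic submanifold of $T^*\C^{j+r}$ has dimension at most $j+r$. This contradicts the lower bound for $\dim E$.
\end{proof}

\begin{thm}\label{section}
Eventually the lifts of the strata form a Thom stratification of the germ at $o$ of the algebraic morphism $\pi:\bX\to\bY$. The sections $\sigma$ and $\tau$ are transverse to the strata, and $f$ is the induced map $\sigma^{-1}(\bX)\to\tau^{-1}(\bY)$.
\end{thm}

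\begin{proof}
After Lemma \ref{resolution}, Proposition \ref{liftwhitney} and Lemma \ref{critical}, only Thom's condition remains. The strata of $X$ satisfy the bounds of Lemma \ref{thomcriterion}, and $c(\bS)=c(S)$. By Lemmas \ref{nonchar} and \ref{transfer}(ii), the lifts eventually satisfy the same bounds. We conclude by Lemma \ref{thomcriterion}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a model as in Theorem \ref{section}. We may assume that the lifts of the two origins are $\bS_0=\{y=0,x=0\}$ and $\bT_0=\{y=0\}$. We now use the algebraic coordinates $(y,\hat u,x,\hat v)$ of Subsection \ref{coordinates}. Choose $a^*\in\kk^{r_0}$ and $b^*\in\kk^r$ close to $a(0)$ and $b(0)$. For $t$ in an open interval $I\supset[0,1]$ put
\begin{align*}
\tau_t(y)&=\big(y,\ (1-t)a(y)+ta^*\big),\\
\sigma_t(y,x)&=\big(\tau_t(y),\ x,\ (1-t)b(y,x)+tb^*\big).
\end{align*}
For $I$ slightly larger than $[0,1]$ and $(y,x)$ small, these maps take values in the neighborhoods where Theorem \ref{section} holds. Define
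$$\mathcal X=\{(t,y,x):\sigma_t(y,x)\in\bX\},\qquad\mathcal Y=\{(t,y):\tau_t(y)\in\bY\},$$
and let $F:\mathcal X\to\mathcal Y$ be the projection.

At the origin, $\sigma_t$ is transverse to $\bS_0$ and $\tau_t$ is transverse to $\bT_0$. By Whitney's condition (a), they are transverse to all strata for $(y,x)$ small. Hence the inverse images of the strata are Whitney stratifications of $\mathcal X$ and $\mathcal Y$, the function $t$ is a submersion on every stratum, and $I\times\{0\}$ is a stratum of both sets.

Similarly, the map $x\mapsto\sigma_t(0,x)$ into a fibre of $\pi$ is transverse at $x=0$ to the fibre of $\bS_0$. By Thom's condition, for $(y,x)$ small the map $x\mapsto\sigma_t(y,x)$ is transverse, within a fibre of $\pi$, to the fibres of all strata and to the limits of their tangent spaces. It follows that $F$ maps strata submersively into strata. Moreover the tangent spaces to the fibres of its strata, and their limits, are the inverse images of those for $\pi$. So $F$ satisfies Thom's condition.

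We apply the local form of the second isotopy lemma \cite[Ch.~II, (2.6), (3.2), (4.6)]{GWPL}. It states that, for such a map of locally closed sets, $\partial/\partial t$ lifts to $F$-related vector fields on $\mathcal X$ and $\mathcal Y$ that are tangent to the strata and have continuous local flows. The strata $I\times\{0\}$ are trajectories, so the flows from $t=0$ to $t=1$ are defined near the origins. They give a topological equivalence between $f$ and the restriction of $F$ to $t=1$. If $\K=\R$, the real points of the strata form a Thom stratification of the real part of $F$, and the same argument applies to it.

The maps $\sigma_1$ and $\tau_1$ identify the restriction of $F$ to $t=1$ with the germ at $o_1=\sigma_1(0)$ of
$$f_1=\pi:\ X_1=\bX\cap\{\hat u=a^*,\hat v=b^*\}\longrightarrow Y_1=\bY\cap\{\hat u=a^*\}.$$
This morphism is defined over $\kk$. The point $o_1$ is an isolated solution of $(y,\hat u,x,\hat v)=(0,a^*,0,b^*)$, and it is real if $\K=\R$. So it is a $\kk$-point. If $X$ is smooth, we may assume by Lemma \ref{resolution} that $\bX$ is smooth near $o$. Since $\sigma_1$ is transverse to $\bS_0\subset\bX$, the germ $(X_1,o_1)$ is smooth. The same applies to $Y$. \qed

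\begin{rem}\label{right}
Suppose that $Y$ and its strata are defined by polynomials in $\kk[y]$, as they are for a function. The same polynomials then define their lifts, so $\mathcal Y=I\times Y$ as a stratified set. We may use the vector field $\partial/\partial t$ on $\mathcal Y$, and we get Theorem \ref{main} with $Y_1=Y$ and $\psi=\mathrm{id}$.
\end{rem}

\section{From Nash maps to polynomial maps}\label{polynomials}

In this section $k$ is any subfield of $\K$, and $k\langle x\rangle$ is the ring of algebraic power series. The first step of the next proof is the generic projection argument of \cite{BK}. The second removes the denominators by means of the automorphisms used by Winkelmann in \cite{Wi}.

\begin{prop}\label{congruence}
Let $f_1,\dots,f_p,h\in k\langle x\rangle$, with $h\ne0$ and $h(0)=0$. Then there is a diffeomorphism germ $\theta\in k\langle x\rangle^n$ of $(\K^n,0)$ such that each $f_i\circ\theta$ is congruent modulo $h\circ\theta$ to an element of $k[x]$.
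\end{prop}

\begin{proof}
\emph{Step 1.} The ring $k\langle x\rangle$ is the henselization of $k[x]_{(x)}$. So we may regard $h$ and the $f_i$ as regular functions on a smooth irreducible $k$-variety $U\subset\C^L$ of dimension $n$, with the base point at the origin. Let $H\subset U$ be the subscheme defined by $h$. The closure of the cone over $H$ with vertex $0$ has dimension at most $n$. Hence the kernel of a general $k$-linear map $\ell:\C^L\to\C^n$ meets this closure, and also $T_0U$, only at $0$. Then $\ell|_U$ is \'etale at $0$, the morphism $\ell|_H$ is finite, and $\ell^{-1}(0)\cap H=\{0\}$. We take $x=\ell$ as new coordinates.

The $k[x]_{(x)}$-module $k[H]\otimes_{k[x]}k[x]_{(x)}$ is finite, and its quotient by $(x)$ is $k$. By Nakayama's lemma it is generated by $1$. So there are $P_i,Q\in k[x]$ with
$$Qf_i\equiv P_i\pmod h,\qquad Q(0)\ne0.$$
Since $\dim H<n$, some non-zero $G\in k[x]$ is divisible by $h$ in $k\langle x\rangle$. We remove from $G$ the irreducible factors that do not vanish at $0$. Then $G$ and $Q$ are coprime. Thus $W=\{G=Q=0\}\subset\C^n$ has codimension at least two, and $0\notin W$.

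\emph{Step 2.} Choose a basis $e_1,\dots,e_n$ of $k^n$ such that no line $\C e_i$ meets $W$, even at infinity. The projection of $W$ along $e_i$ is closed and does not contain $0$. So there is $q_i\in k[x]$, constant in the direction $e_i$, with $q_i|_W=0$ and $q_i(0)=1$. The automorphisms $\Phi_i^t(x)=x+tq_i(x)e_i$ fix $W$ pointwise, and therefore preserve its complement. Hence the polynomial map
$$\Phi(t_1,\dots,t_n)=\Phi_1^{t_1}\circ\dots\circ\Phi_n^{t_n}(0)$$
sends $\C^n$ into $\C^n\setminus W$. It fixes $0$, and its differential at $0$ is invertible. By the Nullstellensatz there is $Q'\in k[t]$ with $Q'\cdot(Q\circ\Phi)\equiv1$ modulo $G\circ\Phi$. Then $f_i\circ\Phi\equiv Q'\cdot(P_i\circ\Phi)$ modulo $h\circ\Phi$.
\end{proof}

Theorem \ref{nash} is the case $k=\K$ of the first part of the next result.

\begin{thm}\label{nashk}
Let $f\in k\langle x\rangle^p$ with $f(0)=0$.
\begin{enumerate}
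\item[(i)] If $f$ has generic rank $p$, then $f\circ\theta\in k[x]^p$ for a Nash diffeomorphism germ $\theta$ of $(\K^n,0)$.
\item[(ii)] If $f_\C$ is finite and generically one-to-one, then $\psi\circ f\circ\theta\in k[x]^p$ for analytic diffeomorphism germs $\theta$ of $(\K^n,0)$ and $\psi$ of $(\K^p,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We use Tougeron's implicit function argument \cite{To}. We may assume that the Jacobian matrix $J$ of $f$ with respect to $x_1,\dots,x_p$ has determinant $\delta\ne0$. Let $J'$ be its adjugate. Proposition \ref{congruence}, with $h=\delta^2x_1^2$, gives $\theta$ and $P\in k[x]^p$ such that
$$P\circ\theta^{-1}=f+\delta^2\varepsilon,\qquad\varepsilon\in x_1^2\,k\langle x\rangle^p.$$
For $z\in\K^p\subset\K^n$ write $f(x+\delta z)=f(x)+\delta Jz+\delta^2q(x,z)$, where $q$ is Nash and of order at least two in $z$. The equation $z+J'q(x,z)=J'\varepsilon(x)$ has a Nash solution $z(x)$ of order at least two. Multiplying it by $\delta J$, we see that $\chi(x)=x+\delta z(x)$ satisfies $f\circ\chi=f+\delta^2\varepsilon$. So $f\circ\chi\circ\theta=P$.

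(ii) By (i) we may assume that $n<p$. After a rational linear change of coordinates $y$ in the target, $(f_1,\dots,f_n)$ is finite, and $f_{n+1}$ is a primitive element of the corresponding extension of fields of fractions. The discriminant of its minimal polynomial is a non-zero element $\Delta\in k\langle x\rangle$, and it is a universal denominator:
$$\Delta\cdot\K\{x\}\subset f^*\K\{y\}.$$
Apply Proposition \ref{congruence} with $h=\Delta f_1^2$. We get $P\in k[x]^p$ and $\varepsilon\in\K\{y\}^p$ with $P\circ\theta^{-1}=f+f_1^2\cdot(\varepsilon\circ f)$. It remains to put $\psi(y)=y+y_1^2\varepsilon(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} and Corollary \ref{fst}]
Apply Theorem \ref{main} to $f_\C$. In \'etale coordinates over $\kk$ on the smooth germs $X_1$ and $Y_1$, the map $f_1$ becomes an element of $\kk\langle x\rangle^p$. A complex germ has generic rank $p$ if and only if the image of every neighborhood of $0$ has interior points. This is a topological property, and so is being finite and generically one-to-one. Thus $f_1$ satisfies one of the hypotheses of Theorem \ref{nashk}, and Theorem \ref{poly} follows. For $p=1$ we may take $\psi=\mathrm{id}$ by Remark \ref{right}.

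A germ of finite singularity type is a Thom map by Example \ref{thommaps}. It has generic rank $p$ if $n\ge p$, and it is finite if $n<p$. This gives the corollary.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{thommaps}
Every function germ on an analytic space is a Thom map, and the stratification can be chosen compatible with finitely many analytic subsets \cite{Hi2}. It is also classical that finite morphisms and germs of finite singularity type are Thom maps, cf.\ \cite[Ch.~I, \S3]{GWPL}. In both cases $f$ is finite on an analytic set $C$, and is a submersion of manifolds outside $C$. One stratifies $C$ and the target together, by descending induction on dimension, so that the strata of $C$ are mapped by local isomorphisms. Outside $C$ one takes the inverse images of the strata of the target. Thom's condition is then vacuous along $C$ and automatic outside $C$. These constructions commute with complex conjugation.

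A product of Thom maps is a Thom map. Further examples come from Sabbah's theorem \cite{Sa}, which removes the blowing-up of a complex analytic morphism by modifications of its target.
\end{example}

\begin{example}\label{moduli}
Theorem \ref{main} fails without Thom's condition, because of topological moduli of the kind found in \cite{Th1} and \cite{Na}. Here is a version of their construction that is easy to check. Let $Z\subset\K^4$ be the union of the coordinate axes. For $\lambda\in\R\setminus\{0,1\}$ define $f_\lambda:(\K^2\times Z,0)\to(\K^5,0)$ by
$$f_\lambda(s,t,z)=\big(z,\ z_1s+z_2t+z_3(s-t)+z_4(s-\lambda t)\big).$$
The fibres of $f_\lambda$ on the four components accumulate on four families of parallel lines in $f_\lambda^{-1}(0)=\K^2$. A topological equivalence between $f_\lambda$ and $f_\mu$ induces a homeomorphism germ of $(\K^2,0)$ that sends these four families to those of $f_\mu$.

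After composition with a real linear map, this homeomorphism preserves the families of level lines of $s$, $t$ and $s-t$. It sends the level lines of $s-\lambda t$ to those of $s-\mu't$, where $\mu'$ is one of the six cross-ratios associated with $\mu$. So it has the form $(L(s),L(t))$, with $L(s-t)=L(s)-L(t)$ and $L(\lambda t)=\mu'L(t)$. Being continuous, $L$ is $\R$-linear, and therefore $\lambda=\mu'$. Thus the $f_\lambda$ have uncountably many topological types, while only countably many algebraic germs are defined over $\kk$.
\end{example}

\begin{example}
The homeomorphism of the target cannot be omitted when $p\ge2$. The immersion $x\mapsto(x,e^x-1)$, considered in \cite{BPR}, is a Thom map whose image lies in no algebraic curve. Nor can the homeomorphisms be replaced by $C^1$ diffeomorphisms. This fails already for functions, by Whitney's example, see \cite{Wh} and \cite{BPR}.
\end{example}

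\end{document}
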